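\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Rapid mixing and invariance principles \\ for dispersing billiard flows
with cusps: \\ a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'alint and Melbourne showed that the flow in a dispersing billiard with cusps
mixes at a superpolynomial rate and obeys the vector-valued almost sure
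invariance principle. They control the flow between returns to a cross-section
by means of the asymptotics of long series of collisions in a cusp.

We start from the same Young tower and replace these asymptotics by two monotone
quantities. The scalar product of position and velocity bounds the time spent in
a cusp. The increments of the angular width of an unstable curve bound the
variation of flight times and observables, so that sums over collisions
telescope. The number of collisions never has to be estimated.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The ergodic theory of dispersing billiards goes back to
Sina{\u\i}~\cite{Sinai70}. For tables with smooth boundary, Young~\cite{Young98}
and Chernov~\cite{Chernov99} modelled the collision map by a tower with
exponential tails and deduced exponential mixing. Such a tower also gives
information in continuous time. Melbourne~\cite{M07,M09}, extending work of
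Dolgopyat~\cite{Dolgopyat98}, obtained {\em rapid mixing} (superpolynomial decay
of correlations for observables that are smooth along the flow). Melbourne \&
Nicol~\cite{MN09} obtained the vector-valued {\em almost sure invariance
principle} (ASIP). To apply these results to a given flow, one has to control
the size and regularity of its roof function.

\begin{example}[Tables with cusps]
Suppose that neighbouring dispersing walls meet tangentially. A single visit to
the resulting cusp can contain arbitrarily many collisions. Correlations for the
collision map decay as $O(1/n)$~\cite{CM07,CZ08}, and its central limit theorem
needs a nonstandard normalisation~\cite{BCD11}. However, Chernov \&
Markarian~\cite{CM07} showed that the first return map $\widehat f$ to a
cross-section $\widehat M$ avoiding the cusps has a Young tower with exponential
tails. From this, B\'alint \& Melbourne~\cite[Theorem~3.2]{BM08} deduced that
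{\em the flow is rapid mixing and satisfies the ASIP}.

Their task was to show that the flow time $\widehat h$ between returns to
$\widehat M$ is bounded and uniformly piecewise H\"older. For excursions with
$n$ collisions they take four estimates from~\cite{CM07}: a bound on the
duration, the bound $O(n^{5/3})$ on the expansion, the bound $O(n^{-1})$ on the
sum of the inner flight times, and the bound $O(n^{-2/3})$ on the diameter of
the set of initial conditions. Together with the $\frac12$-H\"older continuity
of the collision map, these give one estimate for $\widehat h$ that grows with
$n$ and one that decays. Interpolation yields the H\"older exponent
$\frac1{26}$. The survey~\cite{M18} refers to this argument, and we know of no
other.

Here {\em we prove the same theorem without appealing to any of these
estimates} (Theorem~\ref{thm-cusps}).
\end{example}

The proof rests on two observations. First, let $q$ be the position measured
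from the vertex of a cusp and let $e$ be the velocity. Then $q\cdot e$ grows at
unit rate in free flight and can only jump upwards at collisions in the cusp.
Hence an excursion lasts at most twice the diameter of the table.

Second, let $a_j$ be the width, in the angle coordinate, of the $j$th image of an
unstable curve. The oscillation of the $j$th flight time is at most
$(a_{j+1}-a_j)/\kappa$, where $\kappa$ is the minimum curvature. These bounds
telescope, and so do the corresponding bounds for observables. This holds in
every dispersing billiard, so the regularity estimates do not involve the cusps
at all. It also settles the regularity of observables over the new
cross-section, which is left implicit in~\cite{BM08}.

\begin{rmk}
Like~\cite{BM08}, we quote the tower of~\cite{CM07} (whose construction does use
cusp asymptotics), the general theorems on rapid mixing and the ASIP, and the
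nondegeneracy provided by the contact structure. What is simplified is the
passage from these results to the flow.

The idea of asking for regularity only along stable and unstable leaves is that
of dynamically H\"older functions~\cite{CM06}. It was developed for flows by
B\'alint, Butterley \& Melbourne~\cite{BBM19}. Bonnafoux~\cite{Bonnafoux}
verified such a condition for billiards with flat points by summing over
collisions, using asymptotics for long series. Both monotone quantities are
classical. The spreading of dispersing fronts is Sina{\u\i}'s mechanism for
hyperbolicity, and $q\cdot e$ is the virial used for repelling particles and
hard balls~\cite{Vaserstein79,Illner89}.
\end{rmk}

Section~\ref{sec-Young} puts the known general theory in a convenient form. It
contains nothing new, but the routine reductions to published statements are
written out. The new argument is in Section~\ref{sec-bill}.

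\section{Young towers and suspension flows}
\label{sec-Young}

Let $f:M\to M$ be the collision map of a planar dispersing billiard, $d$ the
usual metric on $M$, and $h$ the flight time. We identify the billiard flow with
the suspension flow $\phi_t:M^h\to M^h$, writing $(x,u)=\phi_ux$ for
$0\le u<h(x)$. Let $\mu^h$ be the normalised Liouville measure and set
\[
\textstyle\rho_{v,w}(t)=\int v\;w\circ\phi_t\,d\mu^h-\int v\,d\mu^h\int w\,d\mu^h.
\]
Fix any $\eta\in(0,1)$. For $v:M^h\to\R^\ell$, define
\[
\|v\|_\eta=|v|_\infty+\sup\frac{|v(x,u)-v(y,u)|}{d(x,y)^\eta},\qquad
\|v\|_{m,\eta}=\sum_{j=0}^m\|\partial_t^jv\|_\eta .
\]
Here the supremum is over $x\ne y$ and $0\le u<\min\{h(x),h(y)\}$, and
$\partial_t$ is differentiation along the flow. These norms are no larger than
those in~\cite{BM08}. Every $\eta$-H\"older function of position and velocity
has $\|v\|_\eta<\infty$.

Let $\widehat f$ be the first return map to a set $\widehat M\subset M$, and let
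$\widehat h$ be the flow time between returns. Suppose that $\widehat f$ is {\em
modelled by a Young tower with exponential tails}~\cite{Young98}. This provides
a set $Y\subset\widehat M$, a countable partition $\{Y_i\}$, a return time
$\tau:Y\to\N$ constant on each $Y_i$, and a mixing invariant probability measure
$\nu$ for $F=\widehat f^{\,\tau}:Y\to Y$. Put
$H=\sum_{j<\tau}\widehat h\circ\widehat f^j$, and let $s(y,y')$ be the least
$k\ge0$ for which $F^ky$ and $F^ky'$ lie in different partition elements. We use
the following properties, in which $\gamma\in(0,1)$. Throughout, $C$ denotes a
constant whose value may vary.
\begin{itemize}
\item[(Y1)] $Y$ is partitioned into stable leaves and also into unstable leaves.
The leaves $W^s(y)$ and $W^u(y')$ meet in a single point $[y,y']$, and
$d(y,[y,y'])\le Cd(y,y')$.
\item[(Y2)] Each $Y_i$ is a union of stable leaves. For $y\in Y_i$, the map $F$
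sends $W^s(y)$ into $W^s(Fy)$ and $W^u(y)\cap Y_i$ into $W^u(Fy)$. The quotient
of $F$ by stable leaves is a full branch Gibbs--Markov map.
\item[(Y3)] $d(F^ky,F^ky')$ is at most $C\gamma^k$ if $y'\in W^s(y)$, and at
most $C\gamma^{s(y,y')-k}$ if $y'\in W^u(y)$.
\item[(Y4)] $\nu(\tau>n)$ decays exponentially. The map $(y,u)\mapsto\phi_uy$
carries the normalised measure $\nu\times{\rm Leb}$ on $Y^H$ to $\mu^h$.
\end{itemize}

Call $y,y'\in Y$ a {\em $k$-pair of size $\eps$} in either of two cases:
\begin{itemize}
\item $y'\in W^s(y)$ and $\eps=d(y,y')$;
\item $y'\in W^u(y)$, $k\le s(y,y')$ and $\eps=d(F^ky,F^ky')$.
\end{itemize}
For $G:Y\to\R^\ell$, write $G_k=\sum_{j<k}G\circ F^j$. Call $G$ {\em regular} if
$|G_k(y)-G_k(y')|\le C\eps^\eta$ for all $k$ and all $k$-pairs of size $\eps$.
The three conditions to be checked in Section~\ref{sec-bill} are these.
\begin{itemize}
\item[(A)] $0<\inf\widehat h\le\sup\widehat h<\infty$.
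\item[(B)] If $\|v\|_\eta<\infty$, then $V(y)=\int_0^{H(y)}v(\phi_ty)\,dt$ is
regular. In particular (take $v\equiv1$), $H$ is regular.
\item[(C)] $|v(\phi_ty)-v(\phi_ty')|\le C\|v\|_{1,\eta}\,\eps^\eta$ for all $v$,
all $k$-pairs of size $\eps$, and all $t\in[0,H_k(y)]$.
\end{itemize}

Set $\theta=\gamma^{\eta/2}$ and $D(y,y')=d(y,y')^\eta+\theta^{s(y,y')}$. Call
$G$ {\em one-sided} if $|G(y)-G(y')|\le C\theta^{s(y,y')}$ whenever
$s(y,y')\ge1$. Such a function is constant on stable leaves.

\begin{lemma}[ cf.\ \cite{Sinai72,Bowen75} ]
\label{lem-Sinai}
If $G$ is regular, then there is a bounded function $\chi$ such that
$|\chi(y)-\chi(y')|\le CD(y,y')$ and $G+\chi\circ F-\chi$ is one-sided.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection along stable leaves onto a fixed unstable leaf, and
put $\chi=\lim_k(G_k-G_k\circ\pi)$. Regularity at $F^ky,F^k\pi y$ shows that the
limit exists, with error $O(\gamma^{\eta k})$. For $z\in W^s(y)$,
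\[
\chi(y)-\chi(z)=\lim_k\,(G_k(y)-G_k(z))=G(y)-G(z)+\chi(Fy)-\chi(Fz).
\]
Hence $|\chi(y)-\chi(z)|\le Cd(y,z)^\eta$, and $G+\chi\circ F-\chi$ is constant
on stable leaves. For $z\in W^u(y')$, let $s=s(z,y')$ and
$k=\lfloor s/2\rfloor$. Regularity at the $k$-pairs $z,y'$ and $\pi z,\pi y'$
gives $|\chi(z)-\chi(y')|\le C\gamma^{\eta(s-k)}+C\gamma^{\eta k}\le C\theta^s$.
Also $|G(z)-G(y')|\le C\theta^s$ if $s\ge1$. Now take $z=[y,y']$.
\end{proof}

\subsubsection*{Decay of correlations}

We quote two results. The first is applied with the metric $d^\eta$.
\begin{itemize}
\item \cite[Theorem~3.1]{BBM19}. Let $R:Y\to[1,\infty)$ be one-sided and in
$L^p$ for all $p<\infty$. Assume absence of approximate
eigenfunctions~\cite[Definition~2.3 and Remark~2.4]{BBM19}. For $v:Y^R\to\R$,
put $\|v\|_*=|v|_\infty+\sup|v(y,u)-v(y',u)|/D(y,y')$. Then for every $n$ there
are $m$ and $C$ such that the correlations of the suspension $Y^R$ are bounded
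by $C\|v\|_*\sum_{j\le m}\|\partial_t^jw\|_*\,t^{-n}$ for $t>1$.
\item \cite[Example~5.7]{M09}, \cite[Section~8.4, Remark~8.10]{BBM19}. For a
flow with a contact structure, in particular a billiard flow, absence of
approximate eigenfunctions holds for the one-sided roof function
$R=H+\chi\circ F-\chi$.
\end{itemize}

\begin{thm}[ cf.\ \cite{M07,BBM19} ]
\label{thm-rapid}
Assume (A), (B) and (C). Then $\phi_t$ is rapid mixing: for every $n\ge1$ there
are $m$ and $C$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_{m,\eta}\|w\|_{m,\eta}\,t^{-n}
\]
for all $t>0$ and all $v,w:M^h\to\R$ for which these norms are finite.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem-Sinai} to $H$, and add a constant to make $\chi\ge0$.
Passing to an iterate of $F$ affects neither $\chi$ nor the hypotheses, so by
(A) we may assume that $\inf H\ge1+\sup\chi$. Then $R=H+\chi\circ F-\chi$
satisfies $1\le R\le C\tau$, and the quoted results apply. The map
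$P(y,u)=\phi_{u+\chi(y)}y$ is a measure-preserving semiconjugacy from $Y^R$ to
$M^h$. It therefore suffices to show that $\|v\circ P\|_*\le C\|v\|_{1,\eta}$,
and to apply this also to each $\partial_t^jw$.

Let $(y,u),(y',u)\in Y^R$. We may assume that $s(y,y')\ge2$, since otherwise
$D(y,y')\ge\theta$. Put $z=[y,y']$, $t=u+\chi(y)\in[0,H_2(y)]$ and
$t'=u+\chi(y')\in[0,H_2(y')]$. Compare the values of $v$ successively at
$\phi_ty$, $\phi_tz$, $\phi_{t'}z$ and $\phi_{t'}y'$. The first and third
differences are at most $C\|v\|_{1,\eta}D(y,y')$, by (C) with $k=2$, (Y1) and
(Y3). So is the second, because $|t-t'|\le CD(y,y')$.
\end{proof}

\subsubsection*{The invariance principle}

Again we quote two results.
\begin{itemize}
\item \cite[Section~3]{MN09}. Let $G:Y\to\R^\ell$ be one-sided, of mean zero,
and in $L^p$ for all $p<\infty$. On an extension of $(Y,\nu)$ there is a
Brownian motion $B$ with $G_n=B(n)+O(n^{\frac12-\lambda})$ a.e. Here
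$\lambda\in(0,\frac14)$ does not depend on $G$. (By~\cite{Gouezel10}, any such
$\lambda$ is admissible, in every dimension.)
\item \cite[Theorem~1.2]{Gouezel20}, extending~\cite{Korepanov18}. Since $F$ is
ergodic, any two probability measures absolutely continuous with respect to
$\nu$ have a coupling under which almost every pair $(y,y')$ satisfies
$F^iy=F^jy'$ for some $i,j\ge0$.
\end{itemize}

\begin{thm}[ cf.\ \cite{MN09,MT04} ]
\label{thm-ASIP}
Assume (A) and (B). Then the ASIP holds: if $v:M^h\to\R^\ell$ has mean zero and
$\|v\|_\eta<\infty$, then on an extension of $(M^h,\mu^h)$ there is an
$\ell$-dimensional Brownian motion $W$, possibly degenerate, with
\[
\textstyle\int_0^Tv\circ\phi_t\,dt=W(T)+O(T^{\frac12-\lambda})
\quad\text{a.e.\ as $T\to\infty$.}
\]
\end{thm}

\begin{proof}
The function $V$ is regular, has mean zero, and satisfies $|V|\le C\tau$. By
Lemma~\ref{lem-Sinai} and the first quoted result,
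$V_n=B(n)+O(n^{\frac12-\lambda})$ a.e. Let $\bar H=\int H\,d\nu$ and
$\delta=\frac14-\lambda$. The same argument for $H-\bar H$ gives
$H_n=n\bar H+O(n^{\frac12+\delta})$, and $H\circ F^n=O(n^\delta)$ by
Borel--Cantelli. If $H_n\le T<H_{n+1}$, it follows that
$n=T/\bar H+O(T^{\frac12+\delta})$, so
$B(n)=B(T/\bar H)+O(T^{\frac14+\delta})$. Hence, almost surely,
\[
\textstyle\int_0^Tv(\phi_ty)\,dt=V_n(y)+O(T^\delta)
=B(T/\bar H)+O(T^{\frac12-\lambda}),
\]
where $y$ has law $\nu$. By (Y4), a point with law $\mu^h$ can be written as
$\phi_uy'$, where $y'$ has law $H\nu/\bar H$. Couple $y$ and $y'$ by the second
quoted result. The orbits of $y$ and $\phi_uy'$ then agree eventually, up to a
time shift, so their integrals differ by an amount bounded in $T$.
\end{proof}

\section{Dispersing billiard flows}
\label{sec-bill}

Let $Q\subset\R^2$ be a compact table bounded by finitely many dispersing $C^3$
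arcs, with curvature $K\ge\kappa>0$. We use the standard coordinates
$(r,\varphi)$ on $M$, namely arclength and angle of reflection, and write
$h_n=\sum_{j<n}h\circ f^j$.

Let $(r_1,\varphi_1)=f(r,\varphi)$, and let $K_1$ be the curvature at $r_1$. The
formula for the derivative of $f$ in~\cite[Section~2.11]{CM06} can be written as
\[
-\cos\varphi_1\,dr_1=(hK+\cos\varphi)\,dr+h\,d\varphi,\qquad
-d\varphi_1=d\varphi+K\,dr-K_1\,dr_1 .
\]
If $dr,d\varphi\ge0$, then $dr_1,d\varphi_1\le0$ and there is no cancellation in
either equation. Thus, along an increasing curve,
\begin{equation} \label{eq-key}
|d\varphi_1|-|d\varphi|\ge\kappa\,(|dr|+|dr_1|),\qquad |dr_1|\ge h\,|d\varphi| .
\end{equation}
The time reversal $(r,\varphi)\mapsto(r,-\varphi)$ conjugates $f$ to $f^{-1}$.
So along a curve whose image is decreasing, \eqref{eq-key} holds with
$(dr,d\varphi)$ and $(dr_1,d\varphi_1)$ interchanged.

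\subsection{Comparison of nearby orbits}

\begin{lemma} \label{lem-compare}
Let $\Gamma\subset M$ be an arc with endpoints $x,y$ on which $f,\dots,f^n$ are
smooth. Suppose that the arcs $\Gamma,f\Gamma,\dots,f^n\Gamma$ are all
increasing or all decreasing. Put $\eps=d(f^nx,f^ny)$ in the first case and
$\eps=d(x,y)$ in the second. Then
\begin{itemize}
\item[(a)] $\bigl|\int_0^{h_n(x)}v(\phi_tx)\,dt-\int_0^{h_n(y)}v(\phi_ty)\,dt\bigr|
\le C\|v\|_\eta\,\eps^\eta$;
\item[(b)] $|v(\phi_tx)-v(\phi_ty)|\le C\|v\|_{1,\eta}\,\eps^\eta$ for
$0\le t\le h_n(x)$.
\end{itemize}
The constant $C$ depends only on $Q$ and $\eta$, and not on $n$.
\end{lemma}

\begin{proof}
Let $a_j$ and $b_j$ be the integrals of $|d\varphi|$ and $|dr|$ over
$f^j\Gamma$. By~\eqref{eq-key}, the sequence $a_0,\dots,a_n$ is increasing in
the first case and decreasing in the second. Since the arcs are monotone, its
largest term is at most $\eps$.

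For $j<n$, let $a_j^+$ be the larger and $a_j^-$ the smaller of $a_j,a_{j+1}$.
Let $[l_j,l_j+\delta_j]$ be the range of $h$ on $f^j\Gamma$, and put
$d_j=d(f^jx,f^jy)$. Clearly $d_j\le a_j+b_j$. Also $\delta_j\le b_j+b_{j+1}$ by
the triangle inequality, because $h$ is the distance between consecutive
collision points. Integrating~\eqref{eq-key} over $f^j\Gamma$ therefore gives
\[
d_j\le(1+\kappa^{-1})\,a_j^+,\qquad
\delta_j\le\kappa^{-1}(a_j^+-a_j^-),\qquad
a_j^+\ge(1+\kappa l_j)\,a_j^- .
\]
Since $l\le C\bigl(1-(1+\kappa l)^{-\eta}\bigr)$ for $0\le l\le\diam Q$, the
first and third inequalities imply that
$l_jd_j^\eta\le C\bigl((a_j^+)^\eta-(a_j^-)^\eta\bigr)$. The bounds for
$\delta_j$ and $l_jd_j^\eta$ telescope, and we obtain
\begin{equation} \label{eq-sums}
\max_{j<n}d_j\le C\eps,\qquad \sum_{j<n}\delta_j\le C\eps,\qquad
\sum_{j<n}l_jd_j^\eta\le C\eps^\eta .
\end{equation}
Note that $\eps\le C\eps^\eta$, since $M$ is bounded.

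(a) Split the $j$th flight of each orbit at time $l_j$. The integrals of $v$
over the two flights then differ by at most
$\|v\|_\eta(l_jd_j^\eta+2\delta_j)$. Sum over $j$ and use~\eqref{eq-sums}.

(b) Write $t=h_j(x)+u$ with $j<n$ and $0\le u\le h(f^jx)$, and put
$u'=\min\{u,l_j\}$. The orbits pass through $(f^jx,u')$ and $(f^jy,u')$ at the
times $h_j(x)+u'$ and $h_j(y)+u'$. Both times are within
$\sum_{i\le j}\delta_i$ of $t$. Since $v$ is Lipschitz along orbits,
\[
\textstyle|v(\phi_tx)-v(\phi_ty)|\le
\|v\|_\eta\,d_j^\eta+2|\partial_tv|_\infty\sum_{i\le j}\delta_i ,
\]
and~\eqref{eq-sums} applies again.
\end{proof}

\subsection{Tables with cusps}

We now take the setting of~\cite{CM07} and~\cite[Section~3.2]{BM08}. The corners
of $Q$ are cusps. The cross-section $\widehat M$ is obtained by removing
collisions near their vertices, and it stays a positive distance away from these
vertices. An excursion from $\widehat M$ is a series of collisions in a small
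neighbourhood of one vertex, where both walls are graphs over their common
tangent.

\begin{thm}[ \cite{CM07} ]
\label{thm-CM}
The first return map $\widehat f:\widehat M\to\widehat M$ is modelled by a Young
tower with exponential tails.
\end{thm}

As always for dispersing billiards, the stable and unstable leaves of this tower
lie on local stable and unstable manifolds of $f$. These are decreasing and
increasing curves respectively, and they are not cut by singularities under
forward, respectively backward, iteration~\cite[Chapter~4]{CM06}. The
singularities of $\widehat f$ include the curves across which the number of
collisions in an excursion changes.

\begin{thm} \label{thm-cusps}
Let $\phi_t$ be the flow in a dispersing billiard with cusps. For every
$\eta\in(0,1)$, it is rapid mixing as in Theorem~\ref{thm-rapid}, and it
satisfies the vector-valued ASIP as in Theorem~\ref{thm-ASIP}.
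\end{thm}

\begin{proof}
By Theorem~\ref{thm-CM}, it is enough to verify (A), (B) and (C).

Flights that start a definite distance from the vertices have length bounded
below, so $\inf\widehat h>0$. If $x$ and $fx$ both lie in $\widehat M$, then
$\widehat h(x)\le\diam Q$. Otherwise the orbit of $x\in\widehat M$ makes an
excursion into a cusp, and we place the origin at its vertex. Let $q$ be a point
of either wall in the cusp, and let $N(q)$ be the unit normal pointing into $Q$.
By convexity the wall lies behind its tangent line at $q$. The origin belongs to
the wall, so $q\cdot N(q)\ge0$.

Let $q(t)$ and $e(t)$ be the position and the unit velocity at time $t$. Between
collisions, $\frac{d}{dt}(q\cdot e)=1$. At a collision in the cusp, $e$ changes
by $2\cos\varphi\,N(q)$, so $q\cdot e$ does not decrease. Hence
\[
\widehat h(x)\le\bigl[\,q\cdot e\,\bigr]_{t=0+}^{t=\widehat h(x)-}\le2\diam Q,
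\]
which proves (A).

Next, let $y,y'$ be a $k$-pair of size $\eps$, and let $\Gamma$ be the arc of
stable or unstable manifold joining them. In the unstable case, $\Gamma$ is the
pullback of the arc of unstable manifold joining $F^ky$ to $F^ky'$. In both
cases $\Gamma$ is not cut during the first $k$ returns to $Y$. So there is a
single $n$ such that $F^k=f^n$ and $H_k=h_n$ at both points, and $\Gamma$
satisfies the hypotheses of Lemma~\ref{lem-compare} with this $n$ and this
$\eps$. Parts (a) and (b) of the lemma are now (B) and (C).
\end{proof}

\begin{rmk}
Observables are compared only at points joined by an arc on which $f$ is smooth.
So the supremum defining $\|v\|_\eta$ may be restricted to pairs in the same
smoothness component of $f$. In particular, the ASIP holds for observables that
are piecewise H\"older in this sense.
\end{rmk}

\begin{rmk}
The description of an excursion as a series in one cusp is used in~\cite{BM08}
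for the same purpose as here, namely to bound $\widehat h$. Thus the two proofs
cover the same tables. For small neighbourhoods this description is automatic
unless two cusps face each other along a common tangent, a degenerate
configuration that receives no separate treatment there or here.
\end{rmk}

\end{document}
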